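# A Minimax Optimal Kernel Two-Sample Test in Near-Linear Time using Random Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of testing whether two samples of size $n$ in $\mathbb R^d$ have the same distribution, with alternatives measured by the maximum mean discrepancy (MMD). The standard kernel test detects a discrepancy of the optimal order $n^{-1/2}$, but it takes quadratic time. Known near-linear time tests that match it restrict either the distributions, or the kernel and the dimension. We propose a test that combines one-dimensional random projections with a sequential sign test. It attains the rate $n^{-1/2}$ for every continuous translation-invariant kernel, every dimension and every pair of distributions, while computing $O(n\log n)$ inner products. With any diverging multiple of this budget, a resampled version has the same local asymptotic power as the quadratic-time test. Lastly, we prove that the order $n\log n$ cannot be improved uniformly over these kernels.

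## 1 Introduction

Detecting dataset shift, evaluating generative models and comparing simulations with experiments all require a decision as to whether two large, high-dimensional samples share a distribution. Kernel tests are popular for these tasks because they need no model for the data. Their main drawback is their cost, which becomes prohibitive at the sample sizes needed to detect small differences.

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be independent i.i.d. samples from unknown distributions $P$ and $Q$ on $\mathbb R^d$. For a positive definite kernel $K$, the MMD between $P$ and $Q$ is the number $\Delta=\Delta(P,Q)\ge0$ given by
$$\Delta^2=\iint K(x,y)\,d(P-Q)(x)\,d(P-Q)(y).$$
We consider the testing problem
$$\mathbf H_0:P=Q\quad\text{versus}\quad \mathbf H_1:\Delta(P,Q)\ge\rho. \tag{1}$$
A level-$\alpha$ test has *separation* $\rho$ if its power is at least $1-\beta$ throughout $\mathbf H_1$. The standard test of Gretton et al. [9] is based on $\Delta_n:=\Delta(P_n,Q_n)$, where $P_n$ and $Q_n$ are the empirical distributions. For fixed $\alpha$ and $\beta$, its separation is of order $n^{-1/2}$, which is minimax optimal [13]. Direct computation of $\Delta_n$ takes order $dn^2$ operations.

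A long line of work has sought the same power at a lower cost. The linear-time, block and incomplete statistics [9, 21, 19] average over a subset of the pairs. With $B$ pairs their separation is of order $B^{-1/4}$, so they are optimal only at quadratic cost [6]. Other tests use a small number of random or optimized features [22, 5, 11]. Choi and Kim (CK) [3] showed that the test based on random Fourier features [18] is inconsistent when the number of features is fixed, but attains the rate $n^{-1/2}$ in linear time for particular families, such as Gaussian distributions. Domingo-Enrich, Dwivedi and Mackey (DDM) [6] attained this rate in near-linear time under tail conditions. Chatalic et al. [2] attained it in subquadratic time under eigenvalue decay. Most recently, Choi, Pandey and Sarkar (CPS) [4] removed the tail conditions for a class of product kernels, for which they obtain near-linear time when the dimension is fixed. To our knowledge, it has remained open whether near-linear time suffices for arbitrary distributions in arbitrary dimension, even for the Gaussian kernel.

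We show that it does, for every continuous translation-invariant kernel. Our test has separation $O(n^{-1/2})$ and computes $O(n\log n)$ inner products, with constants that do not depend on $d$, $K$, $P$ or $Q$. With only $O(n)$ inner products, it has separation $O(\sqrt{\log n/n})$, compared with $n^{-1/4}$ for the classical linear-time test. We also prove lower bounds that match both statements in the worst case over kernels.

Our starting point is the method of Lopes, Jacob and Wainwright (LJW) [17] for comparing Gaussian means. They draw a random projection independently of the data and apply a classical test to the projected samples. Given the projection, the null distribution is known exactly, and the power is determined by the discrepancy that survives the projection. We follow this scheme with a sign test in place of Hotelling's test. The new difficulty is that the surviving discrepancy can vary enormously between projections, so we let each projection determine how many observations it receives.

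Related allocation rules are known in other fields. Giving $t$ observations to a fraction $1/t$ of the candidates is Levin's work investment strategy [16, 8, 1]. Jamieson, Haas and Recht [10] study the adaptive search for a biased coin. Lee and Valiant [15] use stopped random walks and the ballot theorem to estimate the fraction of positively biased coins when a gap in the biases is known. Our basic trial is an approximate Bernoulli factory in the sense of Keane and O'Brien [12].

Section 2 motivates and defines the procedure. Section 3 establishes its accuracy (Theorem 1), its separation (Theorem 2), its efficiency relative to the quadratic-time test (Theorem 3), and the lower bounds (Theorem 4). Section 4 compares these guarantees with earlier ones. Two propositions are proved in the appendices.

**Notation.** We write $\mathcal H$ for the reproducing kernel Hilbert space of $K$, and put $h_i:=K(X_i,\cdot)-K(Y_i,\cdot)$. Thus $\Delta=\|\mathbb Eh_1\|_{\mathcal H}$ and $\Delta_n=\|n^{-1}\sum_ih_i\|_{\mathcal H}$. The Kullback–Leibler divergence is $D_{\rm KL}$, and $\mathrm{kl}(a,b)$ is its value for Bernoulli distributions with means $a$ and $b$. Logarithms are natural unless a base is shown. Constants implicit in $O(\cdot)$ and $\asymp$ are absolute, except where $\alpha$ and $\beta$ are held fixed.

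## 2 Sequential random projection method

The following condition is in force throughout.

**(A0)** The kernel $K$ is real, continuous, positive definite and translation-invariant, and it is normalized so that $K(x,x)=1$.

By Bochner's theorem, $K(x,y)=\mathbb E\cos\langle\omega,x-y\rangle$, where $\omega$ is drawn from a probability distribution $\Lambda$ on $\mathbb R^d$. We measure cost by the number of *projections*, meaning evaluations of $\langle\omega,x\rangle$ at a single observation $x$. The next condition is needed only to convert this count into running time, with unit cost for real arithmetic, cosines and scalar random draws.

**(A1)** A draw from $\Lambda$ takes $O(d)$ operations.

### 2.1 Intuition for the method

Draw $\omega\sim\Lambda$ and an independent $b$ uniform on $[0,2\pi]$, and put $\phi(x):=\cos(\langle\omega,x\rangle+b)$. As in [18],
$$K(x,y)=2\,\mathbb E[\phi(x)\phi(y)]. \tag{2}$$
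The discrepancy that survives this projection is $m:=\frac12\int\phi\,d(P-Q)\in[-1,1]$. By (2) and Fubini's theorem,
$$\mathbb E\,m^2=\Delta^2/8. \tag{3}$$

The average in (3) can arise in very different ways. If $|m|\asymp\Delta$ for every $\phi$, then one projection direction suffices, but it must be applied to about $\Delta^{-2}$ observations. If $|m|\asymp1$ for a fraction $\Delta^2$ of the directions and $m=0$ otherwise, then a few observations per direction suffice, but about $\Delta^{-2}$ directions must be tried. Either case alone costs about $\Delta^{-2}$. A test that applies every direction to every observation pays $\Delta^{-4}$ to cover both.

To cover both cheaply, we turn the projected observations into signs with mean $m$, and abandon a direction as soon as the signs are tied. By the ballot theorem, the chance of no tie in $t$ steps lies between $|m|$ and $\sqrt{m^2+1/t}$. We run *two* such sequences side by side, and stop when either is tied. The chance of surviving $t$ steps is then between $m^2$ and $m^2+1/t$. Thus survivors occur with the frequency needed to estimate (3), while an uninformative direction costs only about $\sum_t1/t$ steps.

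### 2.2 Formal testing procedure

We first describe an estimator of $\Delta(P,Q)$ for any two distributions from which we can draw. Given $\phi$, a *step* is generated by drawing $X\sim P$ and $Y\sim Q$ and returning
$$+1\ \text{ with probability }\ \tfrac12+\tfrac14\big(\phi(X)-\phi(Y)\big),\qquad -1\ \text{ otherwise}.$$
All draws are independent. Given $\phi$, the steps are therefore i.i.d. with mean $m$.

Fix a number of trials $R\ge1$ and an integer horizon $N\ge4$, and put $\lambda:=6\log N$.

> **Procedure $(\star)$.** Carry out $R$ independent trials, each consisting of items 1 and 2.
>
> 1. Draw $(\omega,b)$, and start two walks at $S_0=S_0'=0$.
> 2. In round $t=1,2,\dots$, add a new step to each walk. If $S_t=0$ or $S_t'=0$, stop with *failure*. Otherwise, if $t=N$ or $\min\{|S_t|,|S'_t|\}\ge\sqrt{\lambda t}$, stop with *success*.
> 3. Let $V$ be the number of successful trials, and return $\widehat\Delta:=\sqrt{8V/R}$.

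Each round uses four projections. The boundary $\sqrt{\lambda t}$ avoids spending time on walks that are almost certain to survive.

To test (1), we apply $(\star)$ to the empirical distributions $P_n$ and $Q_n$. In other words, we draw observations from the two samples with replacement. We reject $\mathbf H_0$ for large values of $\widehat\Delta$, with critical values specified in Sections 3.2 and 3.3.

## 3 Main results and their consequences

### 3.1 Accuracy and cost of the statistic

The upper bounds all rest on the following description of a single trial. It is proved in Appendix B.

**Proposition 1.** *Suppose the steps in item 2 of $(\star)$ are i.i.d. signs with mean $m\in[-1,1]$. Then the probability of success $\theta_N(m)$ satisfies*
$$m^2\le\theta_N(m)\le m^2+2/N,$$
*and the expected number of rounds is at most $27\log N$.*

**Theorem 1.** *For any distributions $P$ and $Q$, procedure $(\star)$ uses at most $108R\log N$ projections in expectation. Moreover, for every $u>0$,*
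$$\mathbb P\Big(\widehat\Delta\le\Delta-\sqrt{8u/R}\Big)\le e^{-u},\qquad \mathbb P\Big(\widehat\Delta\ge\Delta+4/\sqrt N+\sqrt{8u/R}\Big)\le e^{-u}. \tag{4}$$

**Remarks.** Under (A1), the MMD between two stored point sets can therefore be computed to additive error $\epsilon\le1/2$, with probability $1-\delta$, in expected time $O(d\epsilon^{-2}\log(1/\epsilon)\log(2/\delta))$. This bound does not depend on the sizes of the sets. Averaging $K$ over random pairs requires order $\epsilon^{-4}$ pairs in the worst case, since it must resolve $\Delta^2$ to within $\epsilon^2$. Taking $R=N=n$ and using Lemma 3 in Appendix A, we also obtain a near-linear time estimator of the population MMD with error of order $n^{-1/2}$. This is the minimax rate for radial kernels [20].

If $(\star)$ is fed with a stream of fresh observations, it needs to store only $(\omega,b)$ and a few counters. Under $\mathbf H_0$, the count $V$ is then exactly $\mathrm{Binomial}(R,\theta_N(0))$, whatever the kernel and the common distribution.

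*Proof of Theorem 1.* The cost bound follows by applying Proposition 1 conditionally on $\phi$ in each trial. The trials are independent, so $V\sim\mathrm{Binomial}(R,\theta)$ with $\theta=\mathbb E\,\theta_N(m)$. Proposition 1 and (3) give $\Delta^2\le8\theta\le\Delta^2+16/N$, and hence
$$\Delta\le\sqrt{8\theta}\le\Delta+4/\sqrt N.$$
The bounds (4) now follow from the binomial inequality in Lemma 2 of Appendix A. ∎

### 3.2 Minimax separation in near-linear time

**Theorem 2.** *Let $\alpha,\beta\in(0,1/2]$ and $\rho\in(0,1]$, and put $u:=\log(2/\min\{\alpha,\beta\})$. Suppose $n\ge900u/\rho^2$. Apply $(\star)$ to $P_n$ and $Q_n$ with*
$$N=\lceil576/\rho^2\rceil,\qquad R=\lceil288u/\rho^2\rceil,$$
*and reject $\mathbf H_0$ when $\widehat\Delta\ge\rho/2$. This test has level $\alpha$ and separation $\rho$. For every data set, its expected number of projections is $O(u\rho^{-2}\log(2/\rho))$.*

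**Remarks.** The smallest permitted value is $\rho=30\sqrt{u/n}$. In this case $R,N\le n$, so the test attains the minimax rate with at most $108\,n\log n$ projections in expectation. The choice $\rho=30\sqrt{u\log n/n}$ uses $O(n)$ projections.

The cost is also concentrated. The trial lengths are independent and at most $N$, so Chernoff's bound shows that the number of projections is $O(R\log N+Nu)$ with probability at least $1-e^{-u}$. This has the same order as the bound in the theorem.

**Example 1.** For the Gaussian kernel with bandwidth $\sigma$, we have $\Lambda=N(0,\sigma^{-2}I_d)$. For the Euclidean Laplace, Matérn and inverse multiquadric kernels, $\Lambda$ is a scale mixture of normal distributions. Condition (A1) holds in all these cases, and the running time is $O(dn\log n)$ at every bandwidth.

**Example 2.** Given $3n$ i.i.d. pairs $(U_i,W_i)$, put $X_i=(U_i,W_i)$ and $Y_i=(U_{n+i},W_{2n+i})$ for $i\le n$. For a product of two kernels satisfying (A0), the quantity $\Delta^2$ is then the Hilbert–Schmidt independence criterion. Theorem 2 gives an independence test with separation $O(n^{-1/2})$ that uses $O(n\log n)$ projections.

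**Example 3.** The proofs of Theorems 1 and 2 use only the identity (2) and the bounds $|\phi|\le1$ and $K(x,x)\le1$. They therefore apply on any sample space to a kernel $K(x,y)=\mathbb E[\chi(x)\chi(y)]$ with a random function $|\chi|\le1$, by taking $\phi=\chi/\sqrt2$. This includes Kendall's kernel on rankings, where $\chi$ compares a random pair of items. It also includes the Jaccard kernel on sets, where $\chi$ attaches a random sign to a min-hash.

*Proof of Theorem 2.* We have $u\ge1$ and $\|h_i\|_{\mathcal H}\le2$. By the triangle inequality and Lemma 3, except with probability $e^{-u}$,
$$|\Delta_n-\Delta|<5\sqrt{u/n}\le\rho/6.$$
The choices of $N$ and $R$ make both $4/\sqrt N$ and $\sqrt{8u/R}$ at most $\rho/6$. Now condition on the data, and apply Theorem 1 to $P_n$ and $Q_n$.

Under $\mathbf H_0$, the second bound in (4) gives $\widehat\Delta<\rho/2$, except with total probability $2e^{-u}\le\alpha$. Under $\mathbf H_1$, the first bound gives $\widehat\Delta>2\rho/3$, except with total probability $2e^{-u}\le\beta$. The expected cost is at most $108R\log N$ by Theorem 1. ∎

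### 3.3 Calibration and asymptotic relative efficiency

The critical value in Theorem 2 is conservative. We next calibrate by resampling, and compare the result with the quadratic-time test calibrated in the same way.

Fix $M\ge1$. Let $\sigma_{ji}$ be independent uniform signs for $1\le j\le M$ and $1\le i\le n$, and put $\sigma_{0i}=1$. Form the $j$th data set by exchanging $X_i$ and $Y_i$ whenever $\sigma_{ji}=-1$. Its quadratic-time statistic, scaled by $\sqrt n$, is
$$T_j:=\Big\|n^{-1/2}\sum_{i=1}^n\sigma_{ji}h_i\Big\|_{\mathcal H}.$$
Let $\widehat T_j$ be $\sqrt n$ times the output of $(\star)$ on the $j$th data set. We use independent runs with $N=R\ge\max\{n,4\}$. The two $p$-values are
$$\mathsf p:=\frac{1+\#\{j\ge1:T_j\ge T_0\}}{M+1},\qquad \widehat{\mathsf p}:=\frac{1+\#\{j\ge1:\widehat T_j\ge\widehat T_0\}}{M+1}.$$
The asymptotic comparison uses a local alternative.

**(A2)** As $n\to\infty$, the quantities $d$, $K$ and $M$ are fixed. The joint law of the samples is contiguous to $P_0^{\otimes2n}$, for a fixed $P_0$ under which $K(X,\cdot)$ is not almost surely constant.

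**Theorem 3.** *Let $\alpha,\beta\in(0,1)$.*

*(a) Under $\mathbf H_0$, we have $\mathbb P(\widehat{\mathsf p}\le\alpha)\le\alpha$.*

*(b) Suppose $M+1\ge1/\alpha$, and put $u:=\log(2(M+1)/\beta)$. If $\Delta\ge20\sqrt{u/n}$, then $\mathbb P(\widehat{\mathsf p}\le\alpha)\ge1-\beta$.*

*(c) If (A2) holds and $R/n\to\infty$, then $\mathbb P(\widehat{\mathsf p}\ne\mathsf p)\to0$.*

**Remarks.** Condition (A2) holds, for example, when $P=P_0$ and $dQ/dP_0=1+g/\sqrt n$ for a bounded centered function $g$. By part (c), the two tests have the same local asymptotic power, so their asymptotic relative efficiency is one. The ratio $R/n$ may diverge arbitrarily slowly. For instance, $O(Mn\log n\log\log n)$ projections suffice.

*Proof of Theorem 3.* (a) Under $\mathbf H_0$, the law of the data is invariant under exchanges within pairs, and these exchanges form a group. Hence the $M+1$ data sets are exchangeable. The runs of $(\star)$ are independent, so $\widehat T_0,\dots,\widehat T_M$ are exchangeable as well. This proves the claim.

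(b) For $j\ge1$, the vectors $\sigma_{ji}h_i$ are i.i.d. in $i$, centered, and of norm at most 2. Since $u\ge1$ and $R\ge n$, Lemma 3 and Theorem 1 give
$$\widehat T_j<5\sqrt u+4+\sqrt{8u}\le12\sqrt u,$$
except with probability $2e^{-u}$. In the same way, $\widehat T_0>\sqrt n\,\Delta-8\sqrt u\ge12\sqrt u$, except with probability $2e^{-u}$. By a union bound, $\widehat{\mathsf p}=1/(M+1)\le\alpha$ with probability at least $1-\beta$.

(c) By contiguity, it suffices to work under $P_0^{\otimes2n}$. Theorem 1 and $R/n\to\infty$ imply that $\max_j|\widehat T_j-T_j|\to0$ in probability.

The vectors $(\sigma_{0i}h_i,\dots,\sigma_{Mi}h_i)$ are i.i.d., bounded and centered in the separable Hilbert space $\mathcal H^{M+1}$. Their components are uncorrelated and have a common nonzero covariance operator. By the central limit theorem for square-integrable vectors in a Hilbert space [14, Chapter 10],
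$$(T_0,\dots,T_M)\Rightarrow(\|G_0\|_{\mathcal H},\dots,\|G_M\|_{\mathcal H}),$$
where the $G_j$ are i.i.d. centered Gaussian vectors with that covariance. Each $\|G_j\|_{\mathcal H}^2$ is a nontrivial weighted sum of independent $\chi_1^2$ variables, so it has no atoms. Thus $\min_{j\ge1}|T_j-T_0|$ converges in law to a strictly positive variable. With probability tending to one, it exceeds $2\max_j|\widehat T_j-T_j|$, and on that event $\widehat{\mathsf p}=\mathsf p$. ∎

### 3.4 Optimality of the cost

For the lower bounds, we consider arbitrary randomized tests that read the data one coordinate of one observation at a time. We call such a coordinate an *entry*. The test may choose entries adaptively, it has an unlimited supply of observations, and all other computation is free.

We will use the *cosine kernel*
$$K(x,y)=\frac1d\sum_{k=1}^d\cos\big(\pi(x_k-y_k)\big). \tag{5}$$
It satisfies (A0), with $\Lambda$ uniform on $\{\pm\pi e_1,\dots,\pm\pi e_d\}$. For this kernel, computing a projection is the same as reading one entry.

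**Theorem 4.** *There is an absolute constant $c>0$ with the following property. Let $\alpha\le1/8$, $\beta\le1/16$ and $\rho\le1/8$. Suppose a test has level $\alpha$ and separation $\rho$, and reads at most $B$ entries in expectation under every null distribution.*

*(a) If $K(x,0)\to0$ as $\|x\|_2\to\infty$, then $B\ge c\,d\,\rho^{-2}\log(1/\beta)$.*

*(b) If $K$ is the kernel (5) and $d\ge\rho^{-2}\log(1/\beta)$, then $B\ge c\,\rho^{-2}\log(1/\rho)\log(1/\beta)$.*

**Remarks.** Suppose $\alpha=\beta$. For the kernels in Example 1, part (a) shows that the running time in Theorem 2 is optimal up to the factor $\log(1/\rho)$. Since the samples contain $2nd$ entries, it also shows that the sample size is optimal up to a constant. Part (b) shows that the factor $\log(1/\rho)$ cannot be removed for all kernels.

For fixed error probabilities, this determines the trade-off between power and cost. With $n$ observations and $B$ projections, the best separation that can be guaranteed over all dimensions and all kernels satisfying (A0) is
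$$\rho\asymp\sqrt{\frac1n+\frac{\log B}{B}}.$$

The proof of part (b) uses the following family of alternatives. Let $P$ be uniform on $\{0,1\}^d$, and let $Q$ be the product distribution on $\{0,1\}^d$ with $\mathbb E(-1)^{Y^{(k)}}=\mu_k$, where $Y^{(k)}$ is the $k$th coordinate. For the kernel (5),
$$\Delta^2=\frac1d\sum_{k=1}^d\mu_k^2. \tag{6}$$
Let $\mathbb P_0$ be the law of a test's transcript when $\mu=0$, including its internal randomness. Let $\mathbb P_{q,m}$ be this law when the $\mu_k$ are drawn independently, taking the values $0,m,-m$ with probabilities $1-q,q/2,q/2$.

**Proposition 2.** *If the test never reads more than $B'$ entries, then for all $J\ge1$ and $q_1,\dots,q_J\in(0,1/2]$,*
$$\sum_{j=1}^J\frac{4^j}{q_j}\,D_{\rm KL}\big(\mathbb P_0\,\|\,\mathbb P_{q_j,2^{-j}}\big)\le126B'.$$

The bound does not grow with $J$, so a test must divide its budget among the possible sizes of the bias. The proof is in Appendix C.

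*Proof of Theorem 4.* We may assume that no entry is read twice. Modify the test so that it stops and rejects if it is about to read more than $B':=8B$ entries. By Markov's inequality, the new level is at most $1/4$, and the power has not decreased.

Suppose that the modified test accepts with probability at most $2\beta$ under a transcript law $\mathbb P_1$. If $\mathbb P_0$ is its transcript law under a null distribution, then data processing gives
$$D_{\rm KL}(\mathbb P_0\|\mathbb P_1)\ge\tfrac34\log\frac1{2\beta}-\log2\ge\tfrac14\log\frac1\beta. \tag{7}$$

(a) Choose $L>0$ so that $|K(Le_k,0)|\le1/2$ for all $k$, and let $U$ be uniform on $\{Le_1,\dots,Le_d\}$. Taking the inner product with the unit vector $K(0,\cdot)$ shows that $\Delta(\delta_0,U)\ge1/2$. Put $F_v:=(1-v)\delta_0+vU$. Take $P=F_{1/4}$, and compare $Q=F_{1/4}$ with $Q=F_{1/4+2\rho}$. In the second case $\Delta\ge\rho$.

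Entries of the first sample carry no information. Neither do the remaining entries of an observation whose nonzero entry has been found. If $k<d$ entries of an observation from $F_v$ have been read and all are zero, then the next is nonzero with probability $f(v):=v/(d-vk)$. For $v\in[1/4,1/2]$, we have
$$\frac1{4d}\le f(v)\le\frac12,\qquad 0\le f'(v)\le\frac4d.$$
Since $\mathrm{kl}(a,b)\le(a-b)^2/(b(1-b))$, each entry contributes at most $512\rho^2/d$ to the divergence. The chain rule and (7) give $512\rho^2B'/d\ge\frac14\log(1/\beta)$, as required.

(b) Put $J:=\lfloor\log_2(1/(2\rho))\rfloor$, so that $J\ge\frac13\log_2(1/\rho)$. For $1\le j\le J$, put $q_j:=2\rho^24^j\in[8\rho^2,1/2]$. Under the prior defining $\mathbb P_{q_j,2^{-j}}$, the number of nonzero $\mu_k$ is $\mathrm{Binomial}(d,q_j)$. By (6) and Chernoff's bound, the probability that $\Delta<\rho$ is at most $e^{-dq_j/8}\le\beta$.

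The test therefore accepts with probability at most $2\beta$ under each $\mathbb P_{q_j,2^{-j}}$, and (7) applies for every $j$. Since $4^j/q_j=1/(2\rho^2)$, Proposition 2 yields
$$\frac{J}{8\rho^2}\log\frac1\beta\le126B'.$$
This proves part (b). ∎

## 4 Comparison with competing tests

Table 1 collects the guarantees for problem (1) with fixed error probabilities.

| Test | Restrictions beyond (A0) and (A1) | Time | Separation |
|---|---|---|---|
| Quadratic-time MMD [9, 13] | none | $dn^2$ | $n^{-1/2}$ |
| Linear-time MMD [9] | none | $dn$ | $n^{-1/4}$ |
| CK [3] | particular families of distributions | linear in $n$ | $n^{-1/2}$ |
| DDM [6] | tail and kernel conditions | near-linear in $n$ | $n^{-1/2}$ |
| Chatalic et al. [2] | eigenvalue decay | subquadratic in $n$ | $n^{-1/2}$ |
| CPS [4] | certain product kernels, fixed $d$ | near-linear in $n$ | $n^{-1/2}$ |
| Theorem 2 | none | $dn\log n$ | $n^{-1/2}$ |
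| Theorem 2 | none | $dn$ | $\sqrt{\log n/n}$ |

**Table 1.** Orders of running time and separation in MMD.

The usual random feature test cannot attain the guarantees in the last two rows. For the kernel (5), let $P$ be uniform on $\{0,1\}^d$, and obtain $Q$ by fixing a fraction $\rho^2$ of the coordinates at zero. Then $\Delta=\rho$, but $R$ random frequencies all miss those coordinates with probability at least $1-R\rho^2$. A test that applies the same frequencies to every observation thus needs order $n^2$ projections when $\rho\asymp n^{-1/2}$.

The comparison concerns separation in MMD. CK and CPS also treat $L_2$ separation over smoothness classes with a shrinking bandwidth, which our results do not address. We have not optimized constants or carried out numerical experiments.

## 5 Conclusion

The minimax rate of kernel two-sample testing is attainable in near-linear time for all continuous translation-invariant kernels, with no condition on the distributions or the dimension. The procedure projects the data at random and runs two sign tests until one of them is tied. A slightly larger budget recovers the local asymptotic power of the quadratic-time test. The cost of order $n\log n$ is optimal in the worst case over kernels. Whether the logarithm can be removed for a specific kernel, such as the Gaussian kernel, remains open.

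## Appendix A. Random Walk and Concentration Inequalities

Parts (a) and (b) of the first lemma are the ballot theorem and the gambler's ruin formula [7, Sections III.1 and XIV.2]. Part (c) is Hoeffding's inequality.

**Lemma 1.** *Let $S_t$ be the sum of $t\ge1$ i.i.d. signs with mean $m$.*

*(a) Given $S_t=s$, the probability that $S_1,\dots,S_t$ are all nonzero is $|s|/t$.*

*(b) If $0\le m<1$, the walk started from $s>0$ ever reaches zero with probability $r^s$, where $r:=(1-m)/(1+m)$.*

*(c) For $a\ge0$, we have $\mathbb P(S_t\le mt-a)\le e^{-a^2/(2t)}$.*

**Lemma 2.** *If $V\sim\mathrm{Binomial}(R,\theta)$ and $u>0$, then each of the two events $\pm(\sqrt{V/R}-\sqrt\theta)\ge\sqrt{u/R}$ has probability at most $e^{-u}$.*

*Proof.* Chernoff's bound for the tail of $V/R$ beyond $a$ is $e^{-R\,\mathrm{kl}(a,\theta)}$, on either side of $\theta$. Comparison with the Hellinger distance gives $\mathrm{kl}(a,\theta)\ge(\sqrt a-\sqrt\theta)^2$. ∎

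**Lemma 3.** *Let $\xi_1,\dots,\xi_n$ be independent random vectors of norm at most 2 in a Hilbert space. For $u\ge1$,*
$$\mathbb P\Big(\Big\|\frac1n\sum_{i=1}^n(\xi_i-\mathbb E\xi_i)\Big\|\ge5\sqrt{u/n}\Big)\le e^{-u}.$$

*Proof.* The norm has second moment at most $4/n$, and it changes by at most $4/n$ when one $\xi_i$ is changed. By McDiarmid's inequality, it exceeds $(2+\sqrt{8u})/\sqrt n$ with probability at most $e^{-u}$. Finally, $2+\sqrt{8u}<5\sqrt u$. ∎

## Appendix B. Proof of Proposition 1

By symmetry, we may assume $m\ge0$. For the analysis, continue both walks indefinitely after the trial has stopped. Let $\psi_t$ be the probability that $S_1,\dots,S_t$ are all nonzero. Lemma 1(a) gives $\psi_t=\mathbb E|S_t|/t$. Applying Jensen's inequality twice,
$$m^2\le\psi_t^2\le\mathbb ES_t^2/t^2\le m^2+1/t. \tag{8}$$
Since the walks are independent, $\psi_t^2$ is the probability that both avoid zero during rounds $1,\dots,t$.

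### B.1 The probability of success

If both walks avoid zero through round $N$, the trial succeeds. Hence $\theta_N(m)\ge\psi_N^2\ge m^2$.

Otherwise, the trial can succeed only if one of the walks has absolute value at least $\sqrt{\lambda t}$ at some time $t<N$, and later reaches zero. This is impossible when $m=1$. For $m<1$ and $s>0$, reflection of paths gives $\mathbb P(S_t=-s)=r^s\,\mathbb P(S_t=s)$. By Lemma 1(b),
$$\mathbb P(S_t=s\text{ and the walk later reaches }0)=\mathbb P(S_t=-s).$$
Summing over $s\ge\sqrt{\lambda t}$, including the negative positions, and using Lemma 1(c), we obtain
$$\mathbb P\big(|S_t|\ge\sqrt{\lambda t}\text{ and the walk later reaches }0\big)\le2\,\mathbb P\big(S_t\le-\sqrt{\lambda t}\big)\le2e^{-\lambda/2}=2N^{-3}.$$
A union bound over $t<N$ and the two walks, together with (8) and $N\ge4$, gives
$$\theta_N(m)\le\psi_N^2+4N^{-2}\le m^2+2/N.$$

### B.2 The number of rounds

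Let $\tau\le N$ be the number of rounds. If $\tau>t$, then both walks have avoided zero through round $t$. Hence $\mathbb P(\tau>t)\le m^2+1/t$ by (8). Summing over those $t\in\{1,\dots,N-1\}$ with $m^2t<4\lambda$ gives at most $4\lambda+1+\log N$.

If $m^2t\ge4\lambda$, then $\sqrt{\lambda t}\le mt/2$. On the event $\tau>t$, at least one walk is then below $mt/2$ at time $t$. By Lemma 1(c),
$$\mathbb P(\tau>t)\le2e^{-m^2t/8}\le2N^{-3}.$$
Combining the two ranges,
$$\mathbb E\tau=1+\sum_{t=1}^{N-1}\mathbb P(\tau>t)\le25\log N+2+2N^{-2}\le27\log N.\qquad∎$$

## Appendix C. Proof of Proposition 2

For $0<m\le1/2$, put $a:=\operatorname{artanh}m\le2m$, and define
$$\ell_m(t,s):=(1-m^2)^{t/2}\cosh(as),\qquad w_m(t,s):=\frac{\ell_m(t,s)}{1+\ell_m(t,s)}\tanh(as).$$
Here $\ell_m(t,s)$ is the likelihood ratio of a sequence of $t$ signs with sum $s$, comparing a mean drawn uniformly from $\{\pm m\}$ with mean zero.

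### C.1 An auxiliary lemma

**Lemma 4.** *For $t\ge1$ and every $s$,*
$$\sum_{j\ge1}w_{2^{-j}}(t,s)^2\le3+12|s|/\sqrt t.$$

*Proof.* Divide the values $m=2^{-j}$ into three groups.

If $m\le t^{-1/2}$, then $w_m^2\le|\tanh(as)|\le2m|s|$. These terms sum to at most $4|s|/\sqrt t$.

If $m>t^{-1/2}$ and $m\ge8|s|/t$, then $\ell_m\le\exp(2m|s|-m^2t/2)\le e^{-m^2t/4}$. Hence $w_m^2\le\ell_m^2\le2/(m^2t)$, and these terms sum to at most $8/3$.

The remaining values satisfy $t^{-1/2}<m<8|s|/t$. If there are $k\ge1$ of them, then $k\le2^{k-1}<8|s|/\sqrt t$. Each contributes at most 1. ∎

### C.2 Bounding the divergences

Entries of the first sample have the same law under all the hypotheses. Record an entry $y$ of the second sample as the sign $(-1)^y$. Let $t_k$ be the number of entries read from coordinate $k$ of that sample, and let $S_{k,t}$ be the sum of the first $t$ of these signs.

The rule for choosing entries is the same under every hypothesis, and the $\mu_k$ are independent. The likelihood ratio of the transcript is therefore
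$$\frac{d\mathbb P_{q,m}}{d\mathbb P_0}=\prod_{k=1}^d\big(1-q+q\,\ell_m(t_k,S_{k,t_k})\big).$$
For $q\le1/2$, write $1-q+q\ell=(1-2q)+2q\cdot\frac{1+\ell}2$. Concavity of the logarithm gives $\log(1-q+q\ell)\ge2q\log\frac{1+\ell}2$. Summing over $k$ and taking expectations under $\mathbb P_0$,
$$D_{\rm KL}(\mathbb P_0\|\mathbb P_{q,m})\le2q\,D_{\rm KL}(\mathbb P_0\|\mathbb P_{1/2,m}). \tag{9}$$

Suppose that $t$ signs with sum $s$ have been read from a coordinate. By Bayes' rule, the next sign from that coordinate has conditional mean $m\,w_m(t,s)$ under $\mathbb P_{1/2,m}$. It has conditional mean zero under $\mathbb P_0$. For $|z|\le1/2$,
$$\mathrm{kl}\big(\tfrac12,\tfrac{1+z}2\big)=-\tfrac12\log(1-z^2)\le z^2.$$
Since $w_m(0,0)=0$, the chain rule gives
$$D_{\rm KL}(\mathbb P_0\|\mathbb P_{1/2,m})\le m^2\,\mathbb E_0\sum_{k=1}^d\sum_{1\le t<t_k}w_m(t,S_{k,t})^2. \tag{10}$$

Put $A_k:=\max_{t\le t_k}|S_{k,t}|$. By Lemma 4,
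$$\sum_{1\le t<t_k}\sum_{j\ge1}w_{2^{-j}}(t,S_{k,t})^2\le3t_k+24A_k\sqrt{t_k}\le15t_k+12A_k^2. \tag{11}$$
Under $\mathbb P_0$, the running sum for coordinate $k$, indexed by the total number of entries read, is a bounded martingale. Its final second moment is $\mathbb E_0t_k$. Doob's inequality gives $\mathbb E_0A_k^2\le4\,\mathbb E_0t_k$, so the right side of (11) has expectation at most $63\,\mathbb E_0t_k$.

Combining (9), (10) and (11), we conclude that
$$\sum_{j=1}^J\frac{4^j}{q_j}D_{\rm KL}\big(\mathbb P_0\|\mathbb P_{q_j,2^{-j}}\big)\le126\sum_{k=1}^d\mathbb E_0t_k\le126B'.\qquad∎$$
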